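\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}

\title{A multiplicity estimate for difference systems\\ and products of odd zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $1$, the odd zeta values $\zeta(i)$ and their products $\zeta(i)\zeta(j)$, of weight at most $s$, span a $\Q$-vector space of dimension at least $(\pi^2/32+o(1))\,s/\log s$. Up to the logarithm, this is the dimension that the transcendence of $\pi$ gives for even zeta values. The result contains Fischler's lower bound of order $\sqrt{s/\log s}$ for the span of odd zeta values, with a larger constant. We also prove its analogue for the Hurwitz zeta values of the Chowla--Milnor conjecture. The main tool is an interpolation form of Shidlovsky's lemma for linear difference systems.
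\end{abstract}

\noindent MSC 2020: 11J72 (Primary); 11M06, 11M35, 39A06 (Secondary).

\section{Introduction}

Together with $1$, the even zeta values of weight at most $s$ span a $\Q$-vector space of dimension $\lfloor s/2\rfloor+1$, which contains all their products of weight at most $s$. The odd zeta values are conjecturally algebraically independent, but the lower bounds in the literature are much smaller. Let $m_s$ be the dimension of the $\Q$-vector space spanned by $1$ and the numbers $\zeta(i)$ with $i$ odd and $3\le i\le s$. Ball and Rivoal \cite{BR} proved that $m_s\ge \frac{1+o(1)}{1+\log 2}\log s$. Fischler \cite{F1} gave another proof, based on Shidlovsky's lemma, with a view to non-explicit constructions. He later obtained \cite{F2}
\begin{equation}\label{eqF}
m_s\ge 0.21\sqrt{s/\log s}\qquad\text{for $s$ large enough.}
\end{equation}
The number of irrationals among these values is at least $2.78\sqrt{s\log\log s/\log s}$ for large $s$, by a theorem of Fischler, Lai, Sprang and Zudilin \cite{FLSZ}. Their proof uses the Hankel determinants with which Fauzan \cite{Fauzan} proved that $\zeta(5)$ is irrational.

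In this paper we show that the gap between odd and even values shrinks to a factor $O(\log s)$ once products of two values are allowed. The proof rests on a multiplicity estimate, which we state first.

\bigskip

Let $A\in M_H(\Q(z))$, and let $Y={}^t(y_1,\ldots,y_H)$ be a solution of $Y(z+1)=A(z)Y(z)$, meromorphic on $\C$, with $y_1=1$. For a row vector $P=(P_1,\ldots,P_H)\in\Q(z)^H$ we put
$$R(P)=\sum_{i=1}^H P_iy_i\qquad\text{and}\qquad \sigma P=P(z+1)A(z),$$
so that $R(\sigma P)(z)=R(P)(z+1)$. We fix integers $w_1,\ldots,w_H$ and let $\deg P=\max_i(\deg P_i+w_i)$; the degree of a rational function is the order of its pole at infinity. We also fix an integer $a\ge1$ and a finite set $J\subset\Q$, and denote by $g$ the number of $x\in J$ such that $x+1\notin J$.

\begin{Th}\label{thzero}
Assume that:
\begin{itemize}
\item[$(i)$] Every non-zero $\Q(z)$-subspace of $\Q(z)^H$ stable under $\sigma$ contains $(1,0,\ldots,0)$.
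\item[$(ii)$] We have $\deg A_{i,j}\le w_i-w_j$ for all $i,j$, and $B\in\Q[z]\setminus\{0\}$ is a common denominator of the entries of $A$.
\item[$(iii)$] The functions $y_i$ are holomorphic at all points of $J\cup(J+1)$. Their Taylor coefficients of order less than $a$ at the points of $J$ lie in a $\Q$-subspace of $\C$ of finite dimension $\delta$.
\end{itemize}
Then for every $U\in\Q[z]$ there exists $P\in\Q[z]^H$ such that $\ord_x(R(P)-U)\ge a$ for all $x\in J$, and
\begin{equation}\label{eqdeg}
\deg P<\frac{w_1+\cdots+w_H+\delta a\,\#J}{H}+(H-1)(\deg B+ag).
\end{equation}
\end{Th}

The first term in \eqref{eqdeg} is the degree at which there are as many unknowns as rational equations. Beyond it, linear algebra solves the homogeneous problem non-trivially. The theorem says that, at almost no extra cost, every \emph{rational} right-hand side can be reached too. No assumption is made on the linear relations between the Taylor coefficients. For Shidlovsky's lemma in the differential setting we refer to \cite[Chapter 3]{Sh} and \cite{BB,F1}.

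\bigskip

Our main result is the following.

\begin{Th}\label{thzeta}
Let $\delta_s$ be the dimension of the $\Q$-vector space spanned by $1$, the numbers $\zeta(i)$ with $i\le s$, and the products $\zeta(i)\zeta(j)$ with $i+j\le s$, where $i,j\ge3$ are odd. Then, as $s\to\infty$,
$$\delta_s\ge\Big(\frac{\pi^2}{32}+o(1)\Big)\frac{s}{\log s}.$$
\end{Th}

This does not follow from \eqref{eqF}, because $m$ linearly independent numbers may have products that span a space of dimension only $m$ (think of a basis of a number field). The implication goes the other way.

\begin{Cor}\label{cor}
Let $\K\subset\C$ be a number field. Let $m$ be the dimension of the $\K$-vector space spanned by $1$ and the odd zeta values of weight at most $s$. Then
$$[\K:\Q]\,m(m+1)\ge\Big(\frac{\pi^2}{16}+o(1)\Big)\frac{s}{\log s},$$
where $o(1)$ does not depend on $\K$. In particular $m_s\ge(\frac\pi4+o(1))\sqrt{s/\log s}$. Moreover, either one of these zeta values is transcendental, or they generate a number field of degree at least $(\frac{\pi^2}{32}+o(1))\,s/\log s$.
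\end{Cor}

Theorem \ref{thzeta} falls short of what is conjectured, namely $\delta_s\sim s^2/16$. We have not been able to prove a bound of the form $s^{1-o(1)}$ for $m_s$ itself.

\bigskip

The same proof works when the weight is fixed and a modulus grows. For $k\ge2$ and $0<x<1$ let $\zeta^-(k,x)=\zeta(k,x)-(-1)^k\zeta(k,1-x)$, where $\zeta(k,x)=\sum_{m\ge0}(m+x)^{-k}$. These are the combinations of Hurwitz zeta values that Euler's method does not evaluate, and they are the difficult part of the Chowla--Milnor conjecture.

\begin{Th}\label{thCM}
Let $k\ge2$. The $\Q$-vector space spanned by $1$, the numbers $\zeta^-(k,c/q)$ with $1\le c<q$, and the products of two of these numbers has dimension at least
$$\Big(\frac{\pi^2}{32}+o(1)\Big)\frac{q}{k\log q}$$
as $q\to\infty$, uniformly in $k$.
\end{Th}

Li \cite[Theorem 1]{Li} recently proved that the numbers $\zeta^-(k,c/q)$ span a space of dimension at least $(0.639\ldots+o(1))\sqrt{q/(k\log q)}$ for even $q$ with $k\log q=o(q)$, and reduced the case of odd $q$ to modulus $2q$. Theorem \ref{thCM} contains this bound, with $\pi/4=0.785\ldots$ as the constant. (An appendix of \cite{Li} derives the full conjecture from an external statement, which we neither use nor assess.)

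\bigskip

Several ingredients of the proof are borrowed. The symmetry that removes even zeta values goes back to \cite{BR}. Three ideas come from \cite{F2}: a polynomial factor can absorb the large denominators, the remaining ones are polynomial in the weight, and only the coordinate along $1$ has to be separated from the others. Working with monomials in the given functions is classical in Siegel's method. We use an interpolation determinant in the sense of Laurent \cite{Laurent}, and bound it by a potential-theoretic energy, as is done in \cite{CDT,Fauzan}. The proof of Theorem \ref{thzero} is an elementary form of a Harder--Narasimhan argument; see \cite{Gasbarri} for a vector bundle approach to Shidlovsky's lemma. What is new is the use of \emph{products} of derivatives of a single auxiliary function, together with Theorem \ref{thzero}.

\bigskip

In \S\ref{sec2} we outline the proof of Theorem \ref{thzeta}. Section \ref{sec3} contains the proof of Theorem \ref{thzero} and a way of checking assumption $(i)$. In \S\ref{sec4} we prove in full a statement that implies Theorems \ref{thzeta} and \ref{thCM}.

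\section{The case of odd zeta values}\label{sec2}

This section is an informal guide and is not used later. For a large integer $n$, consider
$$\Phi(z)=\binom{z+n}{2n+1}\sum_{m>n}\Big(\frac1{m-z}+\frac1{m+z}-\frac2m\Big).$$
This function is holomorphic outside the real half-lines $|z|\ge n$. At any integer of $[-n,n]$, its Taylor coefficients are linear forms in $1$ and odd zeta values. For the series alone, the coefficients of order up to $s$ would have denominators of size about $e^{2sn}$. The binomial factor brings this down to about $s^{2n}$.

Take for $y_1,\ldots,y_H$ the monomials of degree at most $2$ in $\Phi,\Phi',\ldots,\Phi^{(h-1)}$, where $h$ is a little smaller than $s$. They satisfy a difference system of rank $H\approx h^2/2$. Let $J$ consist of most integers in $[-n,n]$, and let $a\approx s$. There are $N\approx2sn$ Taylor coefficients to consider, and each has $\delta=\delta_s$ rational coordinates. If $\delta\le s/\log s$, then $\delta N/H$ is small compared with $n$. Theorem \ref{thzero} then allows us to work with functions $R(P)$ with $\deg P\approx4n$, that is, with coordinates of height about $s^{4n}$.

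From these coordinates we form a non-zero integer determinant of size at most $\delta N$, in which $N$ rows may be replaced with the Taylor coefficients themselves. Hadamard-type bounds cost about $\delta N\cdot4n\log s$ on the logarithmic scale. The Schwarz lemma, applied to these $N$ rows, saves about $\pi^2s^2n^2/4$. Comparing the two gives Theorem \ref{thzeta}.

With monomials of degree at most $1$, the rank would only be about $s$. The degree in \eqref{eqdeg} would then be of order $\delta n$, and the comparison would give $\delta^2\log s\gg s$. Products provide enough functions to remove this second factor $\delta$.

\section{Zero estimates}\label{sec3}

\subsection{Proof of Theorem \ref{thzero}}

Let $\calN$ be the set of $P\in\Q[z]^H$ such that $\ord_xR(P)\ge a$ for all $x\in J$. This is a $\Q[z]$-submodule. By $(iii)$, its codimension over $\Q$ is at most $\delta a\,\#J$. In particular it is free of rank $H$.

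\medskip
\noindent{\bf Step 1:} A reduced basis.

Choose a basis $b_1,\ldots,b_H$ of $\calN$ whose degrees $e_1\le\cdots\le e_H$ have the smallest possible sum. Let $v_i\in\Q^H$ be the vector whose $j$-th entry is the coefficient of $z^{e_i-w_j}$ in the $j$-th entry of $b_i$. The $v_i$ are linearly independent. Indeed, suppose that $\sum\mu_iv_i=0$ is a non-trivial relation, and let $t$ be the largest index with $\mu_t\ne0$. Replacing $b_t$ with $\sum_{i\le t}\mu_iz^{e_t-e_i}b_i$ would give a basis with a smaller sum of degrees.

This independence has two consequences. First,
\begin{equation}\label{eqred}
\deg\sum_ic_ib_i=\max_i(\deg c_i+e_i)\qquad\text{for all }c_1,\ldots,c_H\in\Q(z).
\end{equation}
Second, $\det(b_1,\ldots,b_H)$ has degree $\sum e_i-\sum w_i$. This degree is also the codimension of $\calN$, so that
$$e_1\le\frac{w_1+\cdots+w_H+\delta a\,\#J}H.$$

\medskip
\noindent{\bf Step 2:} A stable subspace.

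Put $\gamma=\deg B+ag$, and
$$\tau P=B(z)\prod_{x\in J,\ x+1\notin J}(z-x)^a\cdot\sigma P.$$
By $(ii)$, $\tau$ maps $\Q[z]^H$ to itself and $\deg\tau P\le\deg P+\gamma$. It also maps $\calN$ to itself. Indeed, for $P\in\calN$ and $x\in J$, the function $R(P)(z+1)$ is holomorphic at $x$, and vanishes there with order at least $a$ if $x+1\in J$.

Let $r$ be the least index such that $r=H$ or $e_{r+1}>e_r+\gamma$. Then $e_r\le e_1+(H-1)\gamma$, so $e_r$ is at most the right-hand side of \eqref{eqdeg}. For $i\le r$, the vector $\tau b_i\in\calN$ has degree at most $e_r+\gamma$. By \eqref{eqred} it is a linear combination of $b_1,\ldots,b_r$. Therefore the $\Q(z)$-span of $b_1,\ldots,b_r$ is stable under $\sigma$, and by $(i)$ it contains $(1,0,\ldots,0)$.

\medskip
\noindent{\bf Step 3:} Reduction.

Write $(U,0,\ldots,0)=\sum_{i\le r}c_ib_i$ with $c_i\in\Q(z)$, and let $[c_i]$ be the polynomial part of $c_i$. The vector
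$$P=(U,0,\ldots,0)-\sum_{i\le r}[c_i]b_i=\sum_{i\le r}(c_i-[c_i])b_i$$
belongs to $\Q[z]^H$ and has degree less than $e_r$. It is congruent to $(U,0,\ldots,0)$ modulo $\calN$. Since $y_1=1$, it has the required properties. \qed

\subsection{Stable subspaces}

The next lemma is a variant of the Ostrowski--Kolchin argument (compare \cite{HS}).

\begin{Lem}\label{lemstable}
Let $r_1,\ldots,r_t\in\Q(z)$. Assume that no non-trivial $\Q$-linear combination of them has the form $f(z+1)-f(z)$ with $f\in\Q(z)$. Let $\sigma$ be the automorphism of $\Q(z)[X_1,\ldots,X_t]$ defined by $\sigma z=z+1$ and $\sigma X_j=X_j+r_j$. Then every non-zero $\Q(z)$-subspace stable under $\sigma$ contains $1$.
\end{Lem}

\begin{proof}
Order monomials by total degree, then lexicographically. In the subspace, choose $F\ne0$ with the smallest possible leading monomial and with leading coefficient $1$. This monomial cancels in $\sigma F-F$, and no larger one appears, so $\sigma F=F$.

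Assume that $F$ has total degree $e\ge1$, and denote its homogeneous parts by $F_e,F_{e-1},\ldots$ The equality $\sigma F=F$ in degree $e$ shows that $F_e$ has coefficients in $\Q$. In degree $e-1$ it reads
$$F_{e-1}(z+1,X)-F_{e-1}(z,X)+\sum_jr_j(z)\frac{\partial F_e}{\partial X_j}(X)=0.$$
Take the coefficient of a monomial that occurs in some $\partial F_e/\partial X_j$. This gives a relation excluded by the assumption. Hence $e=0$ and $F=1$.
\end{proof}

\section{Diophantine part of the proof}\label{sec4}

\subsection{Statement of the general theorem and consequences}

For $i\ge2$ and $x\in\Q$ we let
$$\xi(i,x)=\sum_{t\in x+\Z,\ t\ne0}\frac{\sgn t}{t^i}.$$
Thus $\xi(i,x)=\zeta^-(i,x)$ for $0<x<1$, and $\xi(i,0)=(1-(-1)^i)\zeta(i)$. We also put $\xi(1,x)=0$ for $x\in\Z$.

\begin{Th}\label{thgen}
Let $q,k,s$ be positive integers with $k\le s$, and with $k\ge2$ unless $q=1$. Let $\calV$ be the $\Q$-vector space spanned by
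$$1,\qquad\xi(i,x)\quad(k\le i\le s),\qquad\xi(i,x)\xi(i',x')\quad(i,i'\ge k,\ i+i'\le s+k),$$
where $x,x'\in\frac1q\Z$. Put $L=q(s-k+1)$. For any $\eps>0$, if $L$ is large enough in terms of $\eps$ only, then
$$\dim_\Q\calV\ge\Big(\frac{\pi^2}{32}-\eps\Big)\frac{L}{k\log L}.$$
\end{Th}

Theorem \ref{thzeta} is the case $q=k=1$, with $s-1$ in place of $s$. Theorem \ref{thCM} is the case $s=k$, since $(q^k-1)\xi(k,0)=\sum_{c=1}^{q-1}\zeta^-(k,c/q)$.

To deduce Corollary \ref{cor}, choose a basis of the $\K$-vector space it deals with. The $m(m+1)/2$ products of two basis elements span over $\K$ a space containing all the numbers of Theorem \ref{thzeta}. Hence $\delta_s\le[\K:\Q]\,m(m+1)/2$. The special cases stated there are $\K=\Q$ and $m=1$.

\subsection{Choice of the parameters}\label{subparam}

Let $G$ be the Green function of the slit plane $\C\setminus\{x\in\R:\ |x|\ge1\}$. This domain is the conformal image of the strip $0<\operatorname{Re}\theta<\pi$ under $\theta\mapsto\cos\theta$. For distinct $\theta,\theta'\in(0,\pi)$ we therefore have
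$$G(\cos\theta,\cos\theta')=\log\bigg|\frac{\sin\frac{\theta+\theta'}2}{\sin\frac{\theta-\theta'}2}\bigg|=2\sum_{m\ge1}\frac{\sin m\theta\,\sin m\theta'}m,$$
so that $\int_{-1}^1\int_{-1}^1G(x,x')\,\dd x\,\dd x'=2(\pi/2)^2=\pi^2/2$.

Exhaust the slit plane by simply connected domains, each relatively compact in it. Their Green functions increase to $G$. By monotone convergence we can find $\rho\in(0,1)$ and such a domain $\Omega\supset[-\rho,\rho]$ whose Green function $G_\Omega$ satisfies
\begin{equation}\label{eqI}
I:=\int_{-\rho}^\rho\int_{-\rho}^\rho G_\Omega(x,x')\,\dd x\,\dd x'>\frac{\pi^2}2-\eps.
\end{equation}
Both $\rho$ and $\Omega$ depend only on $\eps$.

Put $\delta=\dim_\Q\calV$. We may assume that $\delta\le L/\log L$, since otherwise there is nothing to prove. Let
$$b=s-k+1,\qquad\lambda=(\log L)^{1/3},\qquad h=\lceil b/\lambda\rceil,\qquad a=b-2(h-1),$$
where $L$ is so large that $\lambda\ge5$. Then
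\begin{equation}\label{eqah}
(1-2/\lambda)L<aq\le L\qquad\text{and}\qquad qh\ge L/\lambda.
\end{equation}
We shall also need the quantity
\begin{equation}\label{eqLambda}
\Lambda=\log q+\sum_{p\mid q}\frac{\log p}{p-1}+\sum_{v=1}^b\frac1v=\log L+O(\log\log L),
\end{equation}
where $p$ denotes a prime and the implied constant is absolute.

All these parameters now stay fixed, and $n$ is an integer that is sufficiently large in terms of them. We put
$$\kappa=2n+1,\qquad K=\big\lfloor(4k+5/\lambda)n\big\rfloor,\qquad J=\Big\{x\in\tfrac1q\Z:\ |x|\le\rho n\Big\},\qquad N=a\,\#J.$$
Then $K\le5kn$ and $N\le2aqn$.

\subsection{Construction of the linear forms}

Let
$$\psi(z)=\sum_{m\in\Z,\ |m|>n}\frac{\sgn m}{(m-z)^k}\quad\text{if }k\ge2,\qquad
\psi(z)=\sum_{m\in\Z,\ |m|>n}\sgn m\,\Big(\frac1{m-z}-\frac1m\Big)\quad\text{if }k=1,$$
and
$$\Pi(z)=\binom{z+n}{\kappa}=\frac1{\kappa!}\prod_{|m|\le n}(z-m),\qquad\Phi=\Pi^k\psi.$$
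The function $\Phi$ is meromorphic on $\C$, and its poles are the integers $m$ with $|m|>n$.

Let $x\in\frac1q\Z$ with $|x|\le n$. Since $\sgn m=\sgn(m-x)$ for $|m|>n$, adding and subtracting the terms with $|m|\le n$ gives, for $z$ close to $x$:
\begin{equation}\label{eqtaylor}
\Phi(z)=\Pi(z)^k\bigg(\gamma_n+\sum_{u\ge0}\binom{k+u-1}{u}\xi(k+u,-x)(z-x)^u\bigg)-\sum_{\substack{|m|\le n\\ m\ne x}}\sgn(m-x)\Big(\frac{\Pi(z)}{m-z}\Big)^k.
\end{equation}
Here $\gamma_n=0$ if $k\ge2$, and $\gamma_n=2\sum_{m=1}^n1/m$ if $k=1$. In the latter case $x$ is an integer, and the constant is given by $\psi(x)=\gamma_n-\sum_{m=1}^{n-x}1/m-\sum_{m=1}^{n+x}1/m$. The quotients $\Pi(z)/(m-z)$ are polynomials. Thus the Taylor coefficient of order $u$ of $\Phi$ at $x$ is a $\Q$-linear combination of $1$ and the numbers $\xi(i,-x)$ with $k\le i\le k+u$.

Let $\calC=\{0,\frac1q,\ldots,\frac{q-1}q\}$, and write $f_c(z)=f(z-c)$ for any function $f$ and any $c\in\calC$. We denote by $y_1=1,y_2,\ldots,y_H$ the monomials of degree at most $2$ in the $qh$ functions
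$$\Phi_c^{(j)},\qquad c\in\calC,\quad0\le j<h.$$
We put $w_i=ek\kappa$ if $y_i$ is a monomial of degree $e$. By \eqref{eqah},
\begin{equation}\label{eqH}
H=\frac{(qh+1)(qh+2)}2\ge\frac{L^2}{2\lambda^2}.
\end{equation}

The functions $y_i$ are holomorphic on $J\cup(J+1)$. \emph{Their Taylor coefficients of order less than $a$ at points of $J$ belong to $\calV$.} Indeed, a product $\xi(i,\cdot)\xi(i',\cdot)$ can occur in such a coefficient of $\Phi_c^{(j)}\Phi_{c'}^{(j')}$ only if
$$(i-k)+(i'-k)\le a-1+j+j'\le a-1+2(h-1)=s-k.$$
In the same way, a single factor $\xi(i,\cdot)$ can occur only if $i\le s$.

\subsection{Application of the zero estimate}

\begin{Lem}\label{leminterp}
For every $U\in\Q[z]$, there is a $\Q$-linear combination $\varphi$ of the functions
\begin{equation}\label{eqfamily}
\binom zl\,y_i(z),\qquad1\le i\le H,\quad0\le l<K-w_i,
\end{equation}
such that $\ord_x(\varphi-U)\ge a$ for all $x\in J$.
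\end{Lem}

\begin{proof}
We have
$$\psi(z+1)-\psi(z)=r(z):=(-1)^k\Big(\frac1{(z-n)^k}+\frac1{(z+n+1)^k}\Big).$$
Consider the ring of polynomials over $\Q(z)$ in indeterminates $X_{c,j}$, with $c\in\calC$ and $j\ge0$. Extend $\dd/\dd z$ to a derivation $\partial$ by $\partial X_{c,j}=X_{c,j+1}$. Extend the shift $z\mapsto z+1$ to an automorphism $\sigma$ by $\sigma X_{c,j}=X_{c,j}+r_c^{(j)}$. These two operators commute. Under the substitution $X_{c,j}\mapsto\psi_c^{(j)}$ they become differentiation and the shift of functions.

Put $Y_{c,j}=\partial^j(\Pi_c^kX_{c,0})$; this element is sent to $\Phi_c^{(j)}$. The change of variables from the $X_{c,j}$ to the $Y_{c,j}$ is linear, triangular and invertible. So the monomials of degree at most $2$ in the $Y_{c,j}$, $j<h$, form a basis of the space of polynomials of degree at most $2$ in the $X_{c,j}$, $j<h$. We identify this space with $\Q(z)^H$ by means of this basis. The action of $\sigma$ on it defines a matrix $A$ such that ${}^t(y_1,\ldots,y_H)$ is a solution of $Y(z+1)=A(z)Y(z)$. Let us check the assumptions of Theorem \ref{thzero}; $(iii)$ has just been proved.

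For $(i)$, consider a non-trivial combination $\sum\mu_{c,j}r_c^{(j)}$ with rational coefficients, and choose $(c,j)$ with $\mu_{c,j}\ne0$. Add up, over all $x\in c+\Z$, the coefficients of $(z-x)^{-k-j}$ in its partial fraction expansion. The result is $\pm2k(k+1)\cdots(k+j-1)\mu_{c,j}\ne0$. For a rational function of the form $f(z+1)-f(z)$, the same sum is $0$. Hence Lemma \ref{lemstable} applies and gives $(i)$.

For $(ii)$, let
$$\varrho(z)=\frac{\Pi(z+1)^k}{\Pi(z)^k}=\Big(\frac{z+n+1}{z-n}\Big)^k\qquad\text{and}\qquad\omega(z)=\Pi(z+1)^kr(z).$$
Then $\deg\varrho=0$ and $\deg\omega\le k\kappa$. Since $\Pi(-n)=0$, the only finite pole of either function is $z=n$, and its order is at most $k$. Applying $\partial^j$ to $\sigma Y_{c,0}=\varrho_cY_{c,0}+\omega_c$ yields
$$\sigma Y_{c,j}=\sum_{u=0}^j\binom ju\varrho_c^{(j-u)}Y_{c,u}+\omega_c^{(j)}.$$
Multiplying at most two such identities, we obtain $(ii)$ with $B=\prod_{c\in\calC}(z-n-c)^{2(k+h)}$.

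Now $g=q$, so the second term in \eqref{eqdeg} does not depend on $n$. By \eqref{eqH} and the bounds $\delta\le L/\lambda^3$ and $N\le2Ln$, the first term is at most
$$2k\kappa+\frac{\delta N}H\le2k\kappa+\frac{4n}\lambda.$$
For large $n$, Theorem \ref{thzero} thus provides $P$ with $\deg P<K$, and we take $\varphi=R(P)$.
\end{proof}

\subsection{Arithmetic and asymptotic properties}

Let $d_m=\operatorname{lcm}(1,\ldots,m)$, with $d_0=1$, and put
$$D(m)=q^m\prod_{p\mid q}p^{\lfloor m/(p-1)\rfloor}\prod_{v=1}^bd_{\lfloor m/v\rfloor}.$$
By the prime number theorem, as $n\to\infty$,
\begin{equation}\label{eqD}
\log D(m)\le m\Lambda+o(n)\qquad\text{uniformly for }0\le m\le K.
\end{equation}
For $q=1$, the next lemma is essentially \cite[Lemma 2]{F2}.

\begin{Lem}\label{lembinom}
Let $0\le l\le m$ and $x\in\frac1q\Z$. The Taylor coefficients of order at most $b$ of $\binom zl$ at $x$ belong to $D(m)^{-1}\Z$.
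\end{Lem}

\begin{proof}
We have $\binom{x+t}l=\sum_{j=0}^l\binom x{l-j}\binom tj$. The number $\binom x{l-j}$ is $p$-integral if $p\nmid q$. If $p\mid q$, its $p$-adic valuation is at least $-m\,v_p(q)-\lfloor m/(p-1)\rfloor$.

For $j\ge1$ we have $\binom tj=\pm\frac tj\prod_{i=1}^{j-1}(1-\frac ti)$. So the coefficient of $t^u$ in $\binom tj$ is a sum of terms $\pm1/(i_1\cdots i_u)$, with pairwise distinct $i_1,\ldots,i_u\in\{1,\ldots,m\}$. If $u\le b$, then for every prime $p$,
$$v_p(i_1\cdots i_u)\le\sum_{e\ge1}\min\big(b,\lfloor m/p^e\rfloor\big)=v_p\Big(\prod_{v=1}^bd_{\lfloor m/v\rfloor}\Big).\qedhere$$
\end{proof}

Fix a $\Q$-basis $\theta_0=1,\theta_1,\ldots,\theta_{\delta-1}$ of $\calV$. Let $\varphi$ be a $\Q$-linear combination of the functions \eqref{eqfamily}. For $x\in J$ and $0\le u<a$, we define rational numbers $\alpha_{t,x,u}(\varphi)$ by
\begin{equation}\label{eqalpha}
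\frac{\varphi^{(u)}(x)}{u!}=\sum_{t=0}^{\delta-1}\alpha_{t,x,u}(\varphi)\,\theta_t.
\end{equation}

\begin{Prop}\label{propheight}
There is a constant $C$, depending only on $\Omega$, with the following property. Put $E=\exp(K\Lambda+Ckn)$. For large $n$, each function \eqref{eqfamily} has a multiple $\varphi$ by a positive integer such that:
\begin{itemize}
\item[$(i)$] All $\alpha_{t,x,u}(\varphi)$ are integers of absolute value at most $E$.
\item[$(ii)$] The function $\varphi$ is holomorphic on $n\Omega$, and $|\varphi|\le E$ there.
\end{itemize}
\end{Prop}

\begin{proof}
Let $m$ be an integer with $|m|\le n$. Vandermonde's identity and the equality $\binom{m+n}\kappa=0$ give
$$\frac{\Pi(z)}{z-m}=\sum_{l=1}^\kappa\binom{m+n}{\kappa-l}\,\frac1l\,\binom{z-m-1}{l-1}.$$
By Lemma \ref{lembinom}, $d_\kappa D(\kappa)$ is therefore a common denominator for the Taylor coefficients of order at most $b$, at points of $\frac1q\Z$, of $\Pi(z)$, $\gamma_n\Pi(z)$ and $\Pi(z)/(z-m)$. By \eqref{eqtaylor}, the Taylor coefficients of $\Phi$ of order at most $b$ are linear forms in $1$ and the $\xi(i,-x)$ with coefficients in $(d_\kappa D(\kappa))^{-k}\Z$.

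Let $D_0$ be a common denominator for the coordinates, in the basis $(\theta_t)$, of the finitely many generators of $\calV$. It does not depend on $n$. If $y_i$ is a monomial of degree $e$, we take
$$\varphi=\Delta\binom zly_i(z)\qquad\text{with}\qquad\Delta=D_0\,D(l)\,(d_\kappa D(\kappa))^{ke}.$$
Then all $\alpha_{t,x,u}(\varphi)$ are integers. Since $l+ek\kappa<K$, Eq.~\eqref{eqD} gives $\log\Delta\le K\Lambda+5kn$ for large $n$.

Next, the inequality $y^j/j!\le e^y$ for $y\geq 0$ shows that, for all $z\in\C$,
\begin{equation}\label{eqsize}
|\Pi(z)|\le e^{|z|+n},\qquad\Big|\frac{\Pi(z)}{z-m}\Big|\le e^{|z|+n},\qquad\Big|\binom zl\Big|\le e^{|z|+K}.
\end{equation}
Apply Cauchy's inequalities on circles of radius $1$, and use \eqref{eqtaylor} and $K\le5kn$. We get $|\alpha_{t,x,u}(\varphi)|\le\Delta e^{C_1kn}$ with an absolute constant $C_1$. Factors bounded by a power of $n$ are absorbed for large $n$, even if they depend on the fixed parameters. This proves $(i)$.

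The closure of $\Omega$ is a compact subset of the slit plane. Hence there are $C_2,C_3>0$, depending only on $\Omega$, such that for large $n$ any $z$ at distance at most $2$ from $n\Omega$ satisfies $|z|\le C_2n$ and $|m-z|\ge C_3|m|$ whenever $|m|>n$. For such $z$, the function $\psi$ is bounded independently of $n$. (If $k=1$, the general term of the series is $\pm z/(m(m-z))=O(n/m^2)$.) Now $(ii)$ follows from \eqref{eqsize} and Cauchy's inequalities.
\end{proof}

The analytic gain comes from the following form of the Schwarz lemma.

\begin{Lem}\label{lemschwarz}
Let $f_1,\ldots,f_N$ be holomorphic on $n\Omega$ and bounded there by $E$. As $n\to\infty$, uniformly in these functions,
$$\bigg|\det\Big[\frac{f_j^{(u)}(x)}{u!}\Big]_{\substack{x\in J,\ 0\le u<a\\1\le j\le N}}\bigg|\le N!\,E^N\exp\Big(-\frac{a^2q^2n^2}2\,(I+o(1))\Big).$$
\end{Lem}

\begin{proof}
The function $F(z_1,\ldots,z_N)=\det[f_j(z_i)]$ is holomorphic and bounded by $N!E^N$ on $(n\Omega)^N$. It vanishes whenever two variables are equal. Let $z_1,\ldots,z_N$ be pairwise distinct. Apply the Schwarz lemma in the first variable with the zeros $z_2,\ldots,z_N$, then in the second variable with the zeros $z_3,\ldots,z_N$, and so on. We obtain
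$$|F(z_1,\ldots,z_N)|\le N!\,E^N\prod_{i<i'}e^{-G_\Omega(z_i/n,\,z_{i'}/n)}.$$

Now group the variables into clusters of $a$ points, one cluster tending to each $x\in J$. Divide $F$ by the product of the differences $z_i-z_{i'}$, $i<i'$, taken within clusters. The quotient tends, up to sign, to the determinant of the lemma. The function $G_\Omega(z,z')+\log|z-z'|$ is bounded when $z$ and $z'$ are near $[-\rho,\rho]$. So, for large $n$, two points of the same cluster satisfy $e^{-G_\Omega(z_i/n,\,z_{i'}/n)}\le|z_i-z_{i'}|$. The determinant is therefore at most
$$N!\,E^N\exp\Big(-a^2\sum_{\substack{x,x'\in J\\x<x'}}G_\Omega(x/n,x'/n)\Big)$$
in absolute value. Finally $G_\Omega$ is non-negative, and continuous off the diagonal. Comparing with Riemann sums outside an arbitrarily small neighbourhood of the diagonal, we see that the last sum is at least $\frac12q^2n^2(I+o(1))$.
\end{proof}

\subsection{The determinant and the end of the proof}

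Consider the integer matrix $[\alpha_{t,x,u}(\varphi)]$. Its rows are indexed by the triples $(t,x,u)$, and its columns by the functions $\varphi$ of Proposition \ref{propheight}.

By Hermite interpolation, the Taylor coefficients of order less than $a$ of a polynomial $U\in\Q[z]$ at the points of $J$ can be any $N$ rational numbers. Lemma \ref{leminterp} then gives a combination of columns with any prescribed rational entries in the rows with $t=0$, and with zero entries in all rows with $t\ge1$. Consequently \emph{the $N$ rows with $t=0$ are linearly independent modulo the span of the other rows.}

Select these $N$ rows, together with rows with $t\ge1$ that form a basis of the span of all rows with $t\ge1$. We obtain $M$ linearly independent rows, with $N\le M\le\delta N$. Choose $M$ columns such that the corresponding determinant $\mathcal D$ is non-zero. Since $\mathcal D$ is an integer, $|\mathcal D|\ge1$.

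To each row $(0,x,u)$, add $\sum_{t\ge1}\theta_t$ times the row $(t,x,u)$. This does not change $\mathcal D$, because every row with $t\ge1$ is a linear combination of the selected rows with $t\ge1$. By \eqref{eqalpha}, the $N$ modified rows consist of the Taylor coefficients $\varphi^{(u)}(x)/u!$.

Expand $\mathcal D$ along these $N$ rows by Laplace's formula. The minors taken from them are bounded by Lemma \ref{lemschwarz} and Proposition \ref{propheight}$(ii)$. The complementary minors are at most $(M-N)!\,E^{M-N}$ in absolute value, by Proposition \ref{propheight}$(i)$. Hence
$$1\le|\mathcal D|\le M!\,E^M\exp\Big(-\frac{a^2q^2n^2}2\,(I+o(1))\Big).$$
We have $M\le2\delta aqn$, so $\log M!=o(n^2)$. Moreover $\log E\le kn\big((4+5/\lambda)\Lambda+C\big)$. Taking logarithms, dividing by $n^2$ and letting $n\to\infty$, we get
$$\delta\ge\frac{aq\,I}{4k\big((4+5/\lambda)\Lambda+C\big)}.$$
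By \eqref{eqah} and \eqref{eqLambda}, the right-hand side is $(1+o(1))\,IL/(16k\log L)$ as $L\to\infty$, where $o(1)$ is bounded in terms of $L$ and $\eps$ only. By \eqref{eqI} we have $I/16>\pi^2/32-\eps/16$. This proves Theorem \ref{thgen}. \qed

\end{document}
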